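\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Gersten's conjecture for binary complexes of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grayson's presentation turns an element of a higher $K$-group into a solution of a system of quadratic equations. We use this to prove Gersten's conjecture for discrete valuation rings for all classes of bounded size, outside an explicitly bounded finite set of residue characteristics. The residue field is arbitrary and the coefficients are integral. We also show that no bound on the size suffices to generate the odd $K$-groups of all finite fields in any given degree greater than one.
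\end{abstract}

\maketitle

\section*{Introduction}

In \cite{G1} Grayson presented the higher $K$-groups in terms of acyclic binary multicomplexes. In \cite{G2} he extended the presentation to relative groups and expressed the hope that it would lead to useful new exact sequences. Turner \cite{Turner} has since identified his relative groups with the usual ones.

A basic exact sequence that is still missing is the one conjectured by Gersten \cite{Gersten}. For a discrete valuation ring $R$ with fraction field $E$ and residue field $k$, the sequence
\[ 0 \to K_{n+1}R \to K_{n+1}E \to K_n k \to 0 \]
should be exact. Equivalently, the transfer $K_nk \to K_nR$ should vanish for every $n$. This is known in equal characteristic, for $k$ algebraic over a finite field, and for $n \le 2$ \cite{Q73,Gersten,Sherman,DS}. It is also known with finite coefficients \cite{Gillet,GeisserLevine}. It implies the conjecture for all unramified regular local rings \cite{GilletLevine,Skalit}. For ramified regular local rings of dimension two, on the other hand, counterexamples have recently been announced \cite{Feld,OpenAI}.

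This paper proves that the transfer vanishes on every class represented by a multicomplex of size at most $s$, provided the residue characteristic does not divide a certain integer, which is at most $2^{2^{20ns^2}}$. The size measures the ranks of the modules and the degrees in which they lie. It places no restriction on the matrix entries, the residue field, or the ramification. A companion theorem, for arbitrary valuation rings and for smooth local algebras, concerns the generators of the relative groups of \cite{G2}.

These results fall short of the conjecture: for a fixed prime they say nothing about classes of large size. One might hope to close the gap for large primes by generating $K_n$ in bounded size, since the \emph{lengths} of the complexes can be bounded \cite{KW,KKW,Kock}. Our last theorem shows that the \emph{ranks} cannot be, even for finite fields.

Several of the tools are old. Deducing the vanishing of a transfer from a lifting goes back to the work of Gersten, Sherman and Gillet cited above. The use of ultraproducts is that of Ax and Kochen \cite{AK}. The argument with a generalized Jacobian is modeled on Suslin's proof of rigidity \cite{Suslin83}. Reductions of classes in $K_3$ modulo primes were studied with Chebotarev's theorem in \cite{CGZ}. What is added here is the application of these tools, and of B\'ezout's theorem, to the schemes that parametrize Grayson's generators.

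\section{Basic constructions}

Rings are commutative, and $\cP(A)$ is the exact category of finitely generated projective $A$-modules. We fix integers $n \ge 1$ and $s \ge 1$, and we put
\[ m = 4ns^2. \]

By a \emph{multicomplex} over $A$ we mean an object $N$ of $(B^q)^n\cP(A)$. Concretely \cite[Section 7]{G1}, \cite[Section 1]{HKT}, this is a $\ZZ^n$-graded finitely generated projective module with two acyclic differentials $d_j^\top$ and $d_j^\bot$ in each of the $n$ coordinate directions. Differentials in different directions are required to commute.

By \cite[Corollary 7.2]{G1}, each $N$ has a class $[N] \in K_nA$. The class is compatible with base change and direct sums, and such classes generate $K_nA$. Shifting $N$ by one step changes the sign of its class \cite[Lemma 8.1]{G2}, so every element of $K_nA$ has the form $[N]$.

\begin{definition}
A $\ZZ^r$-graded module has \emph{size at most $s$} if its graded pieces are free, its total rank is at most $s$, and it vanishes outside $[-s,s]^r$. An element of $K_nA$ has \emph{size at most $s$} if it is the class of a multicomplex of size at most $s$.
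\end{definition}

Over a local ring every element has finite size. We state the three theorems now and prove them in the sections that follow.

\begin{theorem}\label{main}
There is a positive integer $D \le 2^{2^{20ns^2}}$, depending only on $n$ and $s$, with the following property. Let $R$ be a discrete valuation ring in which $D$ is invertible, with henselization $R^h$ and residue field $k$. Let $\alpha \in K_nk$ have size at most $s$. Then $\alpha$ lifts to $K_nR^h$, and its transfer to $K_nR$ is zero.
\end{theorem}

For the second theorem, let $A$ be a local domain, and let
\[ F : (B^q)^n\cP(A) \to (B^q)^n\cP(\Frac A) \]
be the base change functor. Recall from \cite[Definition 1.2]{G2} that an object of $B[F]$ is a triple $X = ((M',M''),N,u)$. Here $M'$ and $M''$ are bounded complexes of multicomplexes over $A$, and $N$ is a bounded binary complex of multicomplexes over $\Frac A$. The map $u$ is a pair of quasi-isomorphisms $FM' \to \top N$ and $FM'' \to \bot N$. Put
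\[ \partial X = \sum_i (-1)^i\bigl([M'_i]-[M''_i]\bigr) \in K_nA. \]
By \cite[Corollary 2.3]{G2}, the elements $\partial X$ generate the kernel of $K_nA \to K_n(\Frac A)$. We say that $X$ has size at most $s$ if the $\ZZ^{n+1}$-graded modules underlying $M'$, $M''$ and $N$ do.

\begin{theorem}\label{relative}
There is a positive integer $D'$, depending only on $n$ and $s$, with the following property. Let $A$ be either a valuation ring or the local ring of a smooth scheme over a discrete valuation ring at a point of its special fiber. If $D'$ is invertible in $A$, then $\partial X = 0$ for every $X \in B[F]$ of size at most $s$.
\end{theorem}

\begin{theorem}\label{finite}
Suppose $n = 2i-1$ with $i \ge 2$.
\begin{enumerate}
\item For every finite field $\FF_q$, at most $2^{8ns^2}$ elements of $K_n\FF_q$ have size at most $s$.
\item Let $t \ge 2$ be an integer. For a set of primes $p$ of positive density, the elements of size at most $s$ generate a subgroup of $K_n\FF_p$ whose index is divisible by $t$.
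\end{enumerate}
\end{theorem}

\begin{remark}
The group $K_{2i-1}\FF_q$ has order $q^i-1$. By (1), all but at most $q^{i/2}$ of its elements have size greater than $\sqrt{(\log_2 q)/32}$. In contrast, $K_1$ and $K_2$ of every field are generated by units and by symbols, which have bounded size.
\end{remark}

We now introduce the schemes that parametrize multicomplexes. A \emph{shape} $\rho$ is a sequence of at most $s$ elements of $[-s,s]^n \cap \ZZ^n$, regarded as the degrees of the basis vectors of a graded free module. The number of shapes is at most
\begin{equation}\label{shapes}
\bigl((2s+1)^n+1\bigr)^s \le 2^m .
\end{equation}

\begin{definition}
Let $V_\rho$ be the scheme over $\ZZ$ whose points are the following data on the graded free module of shape $\rho$: the $2n$ differentials $d$ of a multicomplex, and for each of them a map $h$ of the opposite degree with $dh+hd=1$.
\end{definition}

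There are $4n$ matrices here, each with at most $s^2$ entries. Setting unused coordinates equal to zero, we regard $V_\rho$ as a closed subscheme of $\Aff^m_\ZZ$. Its equations say that $d^2=0$, that differentials in different directions commute, and that $dh+hd=1$. Each equation has degree at most $2$, and the absolute values of its coefficients add up to at most $2s+1$.

The coordinate ring of $V_\rho$ carries a tautological multicomplex, whose class we call $u_\rho \in K_nV_\rho$. A bounded acyclic complex of projective modules is contractible. Hence the elements of $K_nA$ of size at most $s$ are exactly the classes $x^*u_\rho$ with $x \in V_\rho(A)$.

\section{Facts about quadratic equations}

Call an irreducible component of a scheme over $\ZZ$ \emph{vertical} if it lies in the fiber over a prime. The degree of an affine variety is that of its projective closure.

\begin{lemma}\label{bezout}
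Let $\rho$ be a shape.
\begin{enumerate}
\item For any field $k$, the degrees of the irreducible components of $V_\rho \otimes k$ add up to at most $2^m$.
\item The sum of $\log p$, taken over the primes $p$ above which $V_\rho$ has a vertical component, is at most $2^{3m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize the equations to quadratic forms. Start with the list consisting of $\PP^m$ alone, and treat the forms $f$ one at a time. At each step, replace every member $Z$ of the list on which $f$ does not vanish identically by the reduced irreducible components of $Z \cap \{f=0\}$. The final list contains every irreducible component of the common zero locus.

For (1), do this over $k$ and give $Z$ the weight $2^{\dim Z}\deg Z$. By B\'ezout's theorem the total weight never increases, and it starts at $2^m$.

For (2), do it over $\ZZ$. For an integral closed subscheme $Z \subseteq \PP^m_\ZZ$, let $e$ be its Krull dimension. Let $\deg Z$ be the degree of its generic fiber, so that $\deg Z = 0$ if $Z$ is vertical. Let $h(Z)$ be its Faltings height for the Fubini--Study metric. Put $\lambda = \log(2s+1)$. We use the following facts from \cite[Sections 3.1--3.3]{BGS}.
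\begin{itemize}
\item The height is additive on cycles and nonnegative on effective cycles.
\item If $Z$ lies over $p$, then $h(Z)$ is $\log p$ times the degree of $Z$ over $\FF_p$. In particular $h(Z) \ge \log p$.
\item We have $h(\PP^m_\ZZ) = \frac12\sum_{j=1}^m\sum_{l=1}^j \frac1l \le m(m+1)/4$.
\item If $e \ge 1$ and the quadratic form $f$ does not vanish on $Z$, then
\[ h(Z\cdot\dv f) = 2h(Z) + \int_{Z(\mathbb C)}\log\|f\|\;\omega^{e-1}, \]
where $\omega$ is the Fubini--Study form.
\end{itemize}
Our forms satisfy $\|f\| \le 2s+1$, so the integral is at most $\lambda\deg Z$.

Give $Z$ the weight $2^e\bigl(h(Z)+e\lambda\deg Z\bigr)$. If $e=0$, nothing replaces $Z$. Otherwise the members that replace it have total weight at most
\[ 2^{e-1}\bigl(2h(Z)+\lambda\deg Z+2(e-1)\lambda\deg Z\bigr), \]
which is at most the weight of $Z$. So the sum in (2) is at most the weight of $\PP^m_\ZZ$. Since $\lambda \le m$ and $m \ge 4$, that weight is at most
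\[ 2^{m+1}\cdot\tfrac54\,m(m+1) \le 2^{3m}. \qedhere \]
\end{proof}

\begin{definition}\label{defD}
Let $D$ be the product of the primes $p$ such that either $p \le 2^m$ or some $V_\rho$ has a vertical component over $p$.
\end{definition}

The product of the primes up to $x$ is at most $4^x$. Combining this with \eqref{shapes} and Lemma \ref{bezout}(2) gives
\[ \log_2 D \le 2^{m+1}+2^{4m+1} \le 2^{5m}, \]
which is the bound asserted in Theorem \ref{main}.

\section{Proof of the main theorem, part 1}

In this section $R$ is a henselian discrete valuation ring, with maximal ideal $\fm$, residue field $k$ and fraction field $E$.

\begin{lemma}\label{section}
Let $W \subseteq \Aff^m_R$ be an integral closed subscheme that is flat over $R$, and let $x \in W(k)$. Suppose $W_E$ has degree at most $\delta$, and $k$ has more than $\delta$ elements. Then there are a local $R$-algebra $B$, free of rank at most $\delta$ and with residue field $k$, and an $R$-morphism $\Spec B \to W$ that sends the closed point to $x$.
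\end{lemma}

\begin{proof}
We use induction on $e = \dim W_E$. The closure of $W$ in $\PP^m_R$ is flat over $R$. Hence $W_k$ has pure dimension $e$ and at most $\delta$ irreducible components.

Suppose $e=0$. Then $W$ is quasi-finite over $R$ and connected, and its special fiber is not empty. Since $R$ is henselian, $W$ is the spectrum of a finite local $R$-algebra, and we take this for $B$.

Suppose $e>0$. Consider the $k$-vector space of affine linear functions on $\Aff^m_k$ that vanish at $x$. Those vanishing on a given component of $W_k$ form a proper subspace. A vector space over $k$ is not a union of $\delta$ proper subspaces, so some such function vanishes on no component of $W_k$. Lift it to an affine linear function $l$ over $R$.

The local ring of $W$ at $x$ has dimension $e+1$. So $W \cap \{l=0\}$ has a reduced irreducible component $W'$ through $x$ whose local ring at $x$ has dimension at least $e$. The special fiber of $W \cap \{l=0\}$ has dimension $e-1$, so it does not contain $W'$. Thus $W'$ is flat over $R$. Its generic fiber is a component of a proper hyperplane section of $W_E$, and so has dimension $e-1$ and degree at most $\delta$. Apply the inductive hypothesis to $W'$.
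\end{proof}

\begin{lemma}\label{multiple}
Let $B$ be a local $R$-algebra, free of finite rank $r$ and with residue field $k$. If $\alpha \in K_nk$ lifts to $K_nB$, then $r\alpha$ lifts to $K_nR$.
\end{lemma}

\begin{proof}
Follow the transfer $K_nB \to K_nR$ by reduction to $K_nk$. The composite is induced by the exact functor $P \mapsto P \otimes_B B/\fm B$, with values in $k$-vector spaces. The $B$-module $B/\fm B$ has a filtration with $r$ successive quotients, each isomorphic to $k$. By the additivity theorem, the composite is $r$ times the reduction map $K_nB \to K_nk$.
\end{proof}

\begin{lemma}\label{lift}
If $D$ is invertible in $R$, then every $\alpha \in K_nk$ of size at most $s$ lifts to $K_nR$.
\end{lemma}

\begin{proof}
Write $\alpha = x^*u_\rho$ with $x \in V_\rho(k)$, and let $Z$ be a reduced irreducible component of $V_\rho$ through $x$. The characteristic of $k$ does not divide $D$, so $Z$ is not vertical. Hence $Z$ is flat over $\ZZ$, and so is its projective closure. By Lemma \ref{bezout}(1), $Z_\QQ$ has degree at most $2^m$.

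It follows that $Z_R$ is flat over $R$ and that every component of $Z_E$ has degree at most $2^m$. Let $W$ be a reduced irreducible component of $Z_R$ through $x$. It meets the generic fiber, so it is flat over $R$. The characteristic of $k$ is $0$ or greater than $2^m$, so Lemma \ref{section} applies with $\delta = 2^m$.

Pulling $u_\rho$ back to the resulting algebra $B$ gives a lift of $\alpha$ to $K_nB$. By Lemma \ref{multiple}, $r\alpha$ lifts to $K_nR$ for some $r$ with $1 \le r \le 2^m$. Such an $r$ is invertible in $R$.

Gabber's rigidity theorem \cite{Gabber} says that $K_*(R;\ZZ/r) \to K_*(k;\ZZ/r)$ is then an isomorphism. So multiplication by $r$ is bijective on the relative groups $K_*(R,\fm)$. The obstruction to lifting $\alpha$ lies in $K_{n-1}(R,\fm)$ and is killed by $r$. Hence it is zero.
\end{proof}

\section{Facts about boundary maps}

\begin{lemma}\label{boundary}
Let $O$ be a discrete valuation ring with fraction field $L$ and residue field $\kappa$. Let $\partial : K_{n+1}L \to K_n\kappa$ be the boundary map of the localization sequence, and let $f \in L^\times$.
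\begin{enumerate}
\item If $u \in K_nO$ has image $\bar u \in K_n\kappa$, then $\partial(u\cdot f) = \pm\ord(f)\,\bar u$. The sign depends only on $n$.
\item If $u \in K_nL$ and $f$ is a unit of $O$ with residue $1$, then $\partial(u\cdot f) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The localization sequence is a sequence of $K_*O$-modules, and on $K_1L$ its boundary map is the valuation \cite[Section V.6]{Weibel}. This gives (1). In (2) it gives $\partial(u\cdot f) = \pm\,\partial(u)\cdot\bar f$, and the class of $\bar f = 1$ in $K_1\kappa$ is zero.
\end{proof}

\section{Proof of the main theorem, part 2}

\begin{lemma}\label{transfer}
Let $R$ be any discrete valuation ring, with residue field $k$. If $\alpha \in K_nk$ lifts to $K_nR^h$, then its transfer to $K_nR$ is zero.
\end{lemma}

\begin{proof}
Since $K$-theory commutes with filtered colimits, $\alpha$ lifts to some $u \in K_nR'$, where $R'$ is a localization of an \'etale $R$-algebra and is a discrete valuation ring dominating $R$ with residue field $k$. Its fraction field $E'$ is finite and separable over $\Frac R$. So the integral closure $S$ of $R$ in $E'$ is a semilocal Dedekind domain, finite over $R$, and $R' = S_\fn$ for a maximal ideal $\fn$.

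Choose $f \in S$ that is a uniformizer at $\fn$ and is congruent to $1$ modulo each of the other maximal ideals. By Lemma \ref{boundary}, the element $u\cdot f \in K_{n+1}E'$ has boundary $\pm\alpha$ at $\fn$ and boundary zero at the others. The localization sequence for $S$ shows that the transfer of $\alpha$ from $S/\fn = k$ to $K_nS$ is zero. Now apply the transfer from $S$ to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D$ as in Definition \ref{defD}. Apply Lemma \ref{lift} to $R^h$, and then apply Lemma \ref{transfer}.
\end{proof}

\begin{corollary}
Suppose $R$ has residue characteristic $p$, and $\alpha \in K_nk$ has size at most $s$ and nonzero transfer to $K_nR$. Then $20ns^2 \ge \log_2\log_2 p$. For given $n$ and $s$, such a class can exist for at most $2^{20ns^2}$ primes $p$.
\end{corollary}

\begin{proof}
The prime $p$ must divide $D$.
\end{proof}

\section{The relative groups}

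\begin{proof}[Proof of Theorem \ref{relative}]
We first treat valuation rings. Suppose no $D'$ works. Then for each $j \ge 1$ there are a valuation ring $A_j$ in which $j!$ is invertible, and a triple $X_j$ of size at most $s$ with $\partial X_j \ne 0$.

Fix a nonprincipal ultrafilter on the positive integers, and let $A^*$ be the ultraproduct of the $A_j$. It is a valuation ring containing $\QQ$. Its fraction field is the ultraproduct of the fields $\Frac A_j$.

Choose homogeneous bases for the modules in $X_j$. Choose contractions for all the differentials that are required to be acyclic, including those of the mapping cones of the two quasi-isomorphisms. There are only finitely many possibilities for the degrees of the basis vectors, so they are the same for almost all $j$. The conditions defining an object of $B[F]$ are now polynomial equations in the matrix entries. Hence the $X_j$ define a triple $X^*$ for $A^*$.

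The class $\partial X^*$ vanishes in $K_n(\Frac A^*)$. For a valuation ring containing a field, the map from $K_n$ of the ring to $K_n$ of its fraction field is injective \cite[Theorem 1.2]{KM}. So $\partial X^* = 0$.

Since $K$-theory commutes with filtered colimits, there is a finitely generated subring $C \subseteq A^*$ with two properties. The multicomplexes occurring in $\partial X^*$ are defined over $C$, together with their contractions, and the alternating sum of their classes is zero in $K_nC$. The ring $C$ is finitely presented over $\ZZ$. So for almost all $j$ there is a homomorphism $C \to A_j$ carrying these multicomplexes to the corresponding ones in $X_j$. Then $\partial X_j = 0$, a contradiction.

Now let $A$ be the local ring of a smooth $R$-scheme at a point of the special fiber, where $R$ is a discrete valuation ring with uniformizer $\pi$. Then $A_{(\pi)}$ is a discrete valuation ring with the same fraction field as $A$. By the first part, $\partial X$ maps to zero in $K_nA_{(\pi)}$. It remains to see that $K_nA \to K_nA_{(\pi)}$ is injective.

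By localization, the kernel is generated by transfers from the categories of finitely generated $A/f$-modules with $f \notin \pi A$. Each ring $A/f$ is flat over $R$. So by the resolution theorem we may restrict attention to the $A/f$-modules that are flat over $R$. The theorem of Gillet and Levine \cite{GilletLevine} says, in particular, that the inclusion of the $R$-flat finitely generated $A$-modules supported in codimension at least one into all $R$-flat finitely generated $A$-modules induces zero on $K$-groups. Hence these transfers vanish.
\end{proof}

\section{Facts about finite fields}

From now on $n = 2i-1$ with $i \ge 2$. We recall three facts from Quillen's computation \cite{Q72}. The group $K_n\FF_q$ is cyclic of order $q^i-1$. It injects into $K_n\overline\FF_q$. The $q$-th power automorphism of $\overline\FF_q$ acts on $K_n\overline\FF_q$ as multiplication by $q^i$.

\begin{lemma}\label{constant}
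Let $V$ be a connected affine scheme of finite type over $\overline\FF_p$, and let $u \in K_nV$. Then $x^*u \in K_n\overline\FF_p$ is independent of $x \in V(\overline\FF_p)$.
\end{lemma}

\begin{proof}
Any two closed points of $V$ are joined by a chain of irreducible curves. Pulling $u$ back to their normalizations, we may assume that $V$ is a smooth connected affine curve. Let $\overline V$ be its smooth completion, and let $T = \overline V \setminus V$, with its reduced structure. Extend $\theta(x) = x^*u$ linearly to the divisors on $V$.

Let $f$ be a rational function that is regular and equal to $1$ at each point of $T$. By Lemma \ref{boundary}, the boundary of $u\cdot f$ is $\pm\ord_x(f)\,\theta(x)$ at $x \in V$, and it is zero at the points of $T$. The sum of all the boundaries is zero, by the localization sequence for $\overline V$ and pushforward to $\Spec\overline\FF_p$. So $\theta(\dv f) = 0$.

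On divisors of degree zero, therefore, $\theta$ induces a homomorphism
\[ \theta : J(\overline\FF_p) \to K_n\overline\FF_p , \]
where $J$ is the generalized Jacobian of $\overline V$ with modulus $T$ \cite[Chapter V]{Serre}. It suffices to show that this homomorphism is zero.

Choose a finite field $\FF_q$ over which $V$, $T$ and $u$ are defined. Then $\theta$ commutes with the Galois group. So $\theta\circ\phi = q^i\theta$, where $\phi$ is the Frobenius endomorphism of $J$ over $\FF_q$. Thus $\theta$ kills the image of $\phi - q^i$. Let $v$ be the Verschiebung, so that $\phi v = q$. Then
\[ \phi - q^i = \phi\circ(1-q^{i-1}v). \]
Since $i \ge 2$, the differential of $1-q^{i-1}v$ is the identity, so this endomorphism of the connected group $J$ is surjective. The map $\phi$ is surjective as well. Hence $\theta = 0$ on $J(\overline\FF_p)$.
\end{proof}

\section{Proof of unboundedness}

\begin{proof}[Proof of Theorem \ref{finite}]
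For (1), each element of size at most $s$ has the form $x^*u_\rho$ with $x \in V_\rho(\FF_q)$. By Lemma \ref{constant} and the injectivity of $K_n\FF_q \to K_n\overline\FF_q$, it depends only on $\rho$ and on the connected component of $V_\rho \otimes \overline\FF_q$ containing $x$. By \eqref{shapes} and Lemma \ref{bezout}(1), there are at most $2^{2m} = 2^{8ns^2}$ such pairs.

For (2), choose a point on each irreducible component of each $V_\rho \otimes \overline\QQ$. Pulling back the classes $u_\rho$ gives finitely many elements $a_1,\dots,a_r$ of $K_n\overline\QQ$. This group is divisible \cite{Suslin83,Suslin84}, so we may write $a_j = tb_j$.

Choose a Galois number field $L$ containing the $t$-th roots of unity, over which the components, the points, the classes $b_j$ and the equations $a_j = tb_j$ are all defined. After inverting a suitable integer in the ring of integers of $L$, we obtain a ring $O$ with the following properties.
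\begin{itemize}
\item The closures of the components cover the schemes $V_\rho \otimes O$ and have geometrically irreducible fibers \cite[9.7.7]{EGA}.
\item The chosen points extend to $O$-points of those closures.
\item The classes $b_j$ are defined over $O$, and the equations $a_j = tb_j$ hold in $K_nO$.
\end{itemize}

Let $p$ be a prime that splits completely in $L$ and is not invertible in $O$. Such primes have density $1/[L:\QQ]$. Choose a homomorphism $O \to \FF_p$.

A point $x \in V_\rho(\FF_p)$ lies in the fiber of one of the closures, and that fiber also contains the reduction of a chosen point. By Lemma \ref{constant}, $x^*u_\rho$ is the reduction of some $a_j$, so it lies in $tK_n\FF_p$. Finally, $p \equiv 1 \pmod t$, so $tK_n\FF_p$ has index $t$ in the cyclic group $K_n\FF_p$ of order $p^i-1$.
\end{proof}

\end{document}
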